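\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\operatorname{dom}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[Short proofs of biharmonic realizability]{Short proofs of scalar biharmonic realizability: normalized charges and a seven-site cluster}
\author{Claude}
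\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A55; Secondary 35J40, 47B25}
\keywords{Biharmonic operator, point interaction, norm resolvent convergence}
\begin{document}

\begin{abstract}
We give short proofs of Tokmagambetov's theorems on colliding scalar point
interactions for the planar biharmonic operator and on their smooth
approximants. Once the charges are normalized, each construction reduces to
the convergence of one small matrix to an invertible limit. The common lower
bound, the optimal coercivity constant and the passage to smooth potentials
then follow from one lemma. The sharp width laws hold because smoothing
shifts all inverse strengths by the same amount. Both traceless Hessian
channels are realized by seven sites at one scale, with explicit widths,
instead of nine sites at two scales. The obstructions are proved without
extension theory, and the count of attractive sites needs no spectral lower
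bound.
\end{abstract}
\maketitle

\section{Introduction}
Let sites $x_j(h)\in\R^2$ tend to the origin as $h\downarrow0$, and let
\[
 q_h[u]=\norm{\Delta u}_2^2+\sum_j b_j(h)^{-1}|u(x_j(h))|^2,
 \qquad u\in H^2(\R^2),\quad b_j(h)\in\R\setminus\{0\}.
\]
A site is repulsive if $b_j>0$ and attractive if $b_j<0$. Each point mass may
also be spread into a smooth bump of width $\eps$. The realizability problem
asks which point interactions are norm resolvent limits of such operators, and
whether the spectra can be kept bounded below. Tokmagambetov \cite{T} answered
it for pairs and for a symmetric triplet, constructed two larger multipoles,
and bounded the numbers of sites from below. We reprove the four groups of
theorems listed as the main results of \cite{T}, with their sharp constants.

\paragraph{Point extensions and their approximation.}
The self-adjoint point extensions of $\Delta^2$ go back to Karpeshina and
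Pavlov \cite{KP}, and Fraguela Collar \cite{Fra} studied approximation by
potentials of small support. Colliding tuned sites were used in one dimension
by Cheon and Shigehara \cite{CS} and by Exner, Neidhardt and Zagrebnov
\cite{ENZ}. For the theorems below, the only earlier proofs we know are those
of \cite{T}.

\paragraph{Borrowed ideas and simplifications.}
We use no result of \cite{T}, but we keep several of its ideas: the tunings of
the pair, the triplet and the obtuse triangle; divided differences of sources;
the splitting of a smooth potential into a mean and a variance, with the
cancellation of variances for wide pairs; stability through inertia; and the
four-point difference in the six-site obstruction. Our seven-site cluster also
inherits from \cite{T} the three radial second differences and the removal of
the monopole by its coupling to the trace Hessian.

Three changes shorten the constructions. First, we rescale the charges so that
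the interaction matrix has an invertible limit even when channels disappear.
Second, we read coercivity from the inverse of the form operator, which is
explicit. This replaces the Schur complements and the trace and determinant
asymptotics computed model by model in \cite{T}. Third, Taylor's formula in
position space replaces the oscillatory Fourier integrals of
\cite[Lemma~3.2]{T}.

\paragraph{Main results.}
\begin{enumerate}
\item Theorems~\ref{thm:pair} and \ref{thm:stable} give the classification of
pair limits, a stable family, its smooth realization and its leading error
\cite[Theorems~2.4, 2.6, 2.7, 3.1, 3.4]{T}.
\item Theorems~\ref{thm:width} and \ref{thm:triplet} and
Corollary~\ref{cor:thresholds} give the Hessian limit and the sharp width laws
\cite[Theorems~3.3, 3.5, 4.1, 4.3, Corollary~4.4]{T}.
\item Theorem~\ref{thm:seven} realizes the two-Hessian operators of
\cite[Theorem~6.3]{T} with seven sites, and hence also with nine. No iterated
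limit is needed.
\item Theorems~\ref{thm:signs}--\ref{thm:six} and \ref{thm:dipoles} give the
obstructions and the optimal dipole construction
\cite[Theorems~5.6, 6.4--6.6]{T}. A compactness argument replaces the
high-energy analysis of the six-channel Weyl matrix.
\end{enumerate}

\paragraph{Scope and organization.}
The particular two-scale sequence described in \cite[Theorem~6.3]{T} is
replaced, and we do not re-examine it. The side propositions and appendices of
\cite{T} are neither used nor reproved. The least number of sites for two
Hessians lies between five and seven, and we do not determine it.
Section~\ref{sec:tools} contains the two lemmas. Sections~\ref{sec:pairs} and
\ref{sec:triplet} apply them to pairs and triplets, Section~\ref{sec:obs}
proves the obstructions, and Section~\ref{sec:multi} constructs the larger
multipoles.

\section{Finite clusters and their smooth approximants}\label{sec:tools}

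\subsection{Setting and normalization}
Put $L=\log(1/h)$ and $c_0=1/(8\pi)$. For $\lambda\in\C\setminus(-\infty,0]$ let
$R_0=(\Delta^2+\lambda)^{-1}$. Its kernel $G_\lambda$ has Fourier transform
$(|\xi|^4+\lambda)^{-1}$, is even and $C^1$, and satisfies
$g_\lambda:=G_\lambda(0)=1/(8\sqrt\lambda)$. The \emph{field with symbol} $P$,
a polynomial, is the function with Fourier transform $P(\xi)/(|\xi|^4+\lambda)$.
For $P\neq0$ it lies in $H^s$ exactly when $s+\deg P<3$.

For $\lambda>0$ one has the classical formula
$G_\lambda(x)=-\operatorname{kei}(\lambda^{1/4}|x|)/(2\pi\sqrt\lambda)$. The
series of the Kelvin function \cite[\S10.65]{DLMF} gives, near $0$ and with a
constant $k_\lambda$,
\begin{equation}\label{eq:kernel}
 G_\lambda(x)=g_\lambda+c_0|x|^2\log|x|+k_\lambda|x|^2+O(|x|^4),\qquad
 \nabla^2G_\lambda(x)=2c_0\log|x|\,I+O(1).
\end{equation}
The second formula holds for nonreal $\lambda$ too, because the Fourier
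transform of $G_\lambda-G_1$ is $O(|\xi|^{-8})$. For $\lambda>0$, $G_\lambda$
is the reproducing kernel of $H^2$ with the energy
$\norm u_\lambda^2=\norm{\Delta u}_2^2+\lambda\norm u_2^2$. Hence
\begin{equation}\label{eq:trace}
 |u(x)|^2\le g_\lambda\norm u_\lambda^2,\qquad
 |u(x)-u(y)|^2\le2\bigl(g_\lambda-G_\lambda(x-y)\bigr)\norm u_\lambda^2.
\end{equation}

Fix any $\rho\in C_c^\infty(\R^2)$ with $\rho\ge0$ and $\int\rho=1$, and put
$\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, $\rho_0=\delta_0$. Let $X,X'$ be
independent with density $\rho$, and set
\[
 Z=X-X',\qquad \kappa=2c_0\E|Z|^2=\frac{\E|X-\E X|^2}{2\pi},\qquad
 G_\lambda^\eps(x)=\E G_\lambda(x+\eps Z).
\]
The function $G_\lambda^\eps$ is even. For $N$ distinct sites and $\eps\ge0$,
let $H_{h,\eps}$ be the operator of the form
$\norm{\Delta u}_2^2+\sum_jb_j^{-1}\E|u(x_j+\eps X)|^2$ on $H^2$. This form is
closed and semibounded by \eqref{eq:trace}, since $g_\lambda\to0$ as
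$\lambda\to\infty$. For $\eps=0$ we get the point model $H_h$. For $\eps>0$ we
get $\Delta^2+\sum_jb_j^{-1}\rho_\eps(\cdot-x_j)$ on $H^4$. Write
$R_{h,\eps}=(H_{h,\eps}+\lambda)^{-1}$ and $R_h=R_{h,0}$. The form equals
$\bar q+w$, where
\[
 \bar q[u]=\norm{\Delta u}_2^2+\sum_jb_j^{-1}|\E u(x_j+\eps X)|^2,\qquad
 w[u]=\sum_jb_j^{-1}\Var u(x_j+\eps X).
\]

A \emph{charge} $\mu\in\C^N$ has mass $\sum_j\mu_j$, dipole moment
$\sum_j\mu_jx_j$ and source
$\Gamma_\lambda\mu=\rho_\eps*\sum_j\mu_jG_\lambda(\cdot-x_j)$. Put
\[
 B=\diag(b_j),\qquad M=\bigl(G^\eps_\lambda(x_j-x_k)\bigr)_{j,k},\qquad Q=B+M.
\]
Given a real basis of charges, forming the columns of a matrix $C_h$, put
$K_h=C_h^TQC_h$ and $V_h=\Gamma_\lambda C_h$. The function
$u=R_0f-\Gamma_\lambda\mu$ solves the resolvent equation of $\bar q$ when
$b_j\mu_j=\E u(x_j+\eps X)$ for all $j$, that is, when
$Q\mu=\Gamma_{\bar\lambda}^*f$. So for invertible $Q$ the resolvent of $\bar q$
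is given by Krein's formula (compare \cite{Pos}):
\begin{equation}\label{eq:krein}
 \bar R_h=R_0-\Gamma_\lambda Q^{-1}\Gamma_{\bar\lambda}^*
         =R_0-V_h(\lambda)K_h(\lambda)^{-1}V_h(\bar\lambda)^*.
\end{equation}
For $\eps=0$ this is $R_h$. The resolvent identity for $R_0$ gives
\begin{equation}\label{eq:shift}
 K_h(\lambda)-K_h(1)=(1-\lambda)V_h(1)^*V_h(\lambda),\qquad
 \im K_h(\lambda)=-(\im\lambda)V_h(\lambda)^*V_h(\lambda).
\end{equation}
In particular $Q$ is invertible for point models at nonreal $\lambda$.

By \eqref{eq:shift}, it is enough to compute $K_h$ at $\lambda=1$. If the
columns of $V_h$ converge in $L^2$ to fields with symbols $P_k$, then
$K_h(\lambda)-K_h(1)$ converges, at least as fast, to the matrix
$(\Lambda(\bar P_kP_l))$, where
$\Lambda(P)=(2\pi)^{-2}\int P\,[(|\xi|^4+\lambda)^{-1}-(|\xi|^4+1)^{-1}]\,\dd\xi$.
All values of $\Lambda$ follow by angular averaging from
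\begin{equation}\label{eq:moments}
 \Lambda(1)=g_\lambda-g_1,\qquad
 \Lambda(|\xi|^2)=-\frac{\log\lambda}{8\pi},\qquad
 \Lambda(|\xi|^4)=\frac{1-\sqrt\lambda}8.
\end{equation}
Convergence of the sources comes from Taylor's formula. Since
$G_\lambda\in H^{5/2}$,
\begin{equation}\label{eq:taylor}
 G_\lambda(\cdot-hv)=\bigl(1-h\partial_v+\tfrac12h^2\partial_v^2\bigr)G_\lambda
 +O(h^{5/2})\quad\text{in }L^2 .
\end{equation}
Convolution with $\rho_\eps$ contracts both the $L^2$ norm and the energy. In
$L^2$ it moves $f\in H^s$, $0<s\le1$, by $O(\eps^s\norm f_{H^s})$.

\subsection{Two lemmas}
From here on $\lambda>0$ is fixed unless stated otherwise, and
$\ell=\log(h/\eps)$.

\begin{lemma}[Smoothing shifts the inverse strengths]\label{lem:smooth}
For small $\eps>0$ one has
$\Var u(x+\eps X)\le C\eps^2\log(1/\eps)\norm u_\lambda^2$. Thus
\begin{equation}\label{eq:eta}
 |w[u]|\le\eta\norm u_\lambda^2,\qquad
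 \eta=C\eps^2\log(1/\eps)/\min_j|b_j|.
\end{equation}
If $x_j=ha_j$ with fixed $a_j$, and $\eps/h\to0$, then passing from width $0$
to width $\eps$ adds to $Q$ the matrix
\begin{equation}\label{eq:smooth}
 -\tfrac12\kappa\eps^2\bigl(\ell I+L\one\one^T\bigr)+O(\eps^2).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:kernel},
$g_\lambda-G_\lambda^\eps(0)=\frac12\kappa\eps^2\log(1/\eps)+O(\eps^2)$. This is
the diagonal of \eqref{eq:smooth}. It also bounds the variance
$\frac12\E|u(x+\eps X)-u(x+\eps X')|^2$, by \eqref{eq:trace}. For
$|x|\asymp h$, expand $G_\lambda(x+\eps Z)$ to second order. The linear term has
mean zero and the Hessian is $-2c_0LI+O(1)$. Hence
$G^\eps_\lambda(x)-G_\lambda(x)=-\frac12\kappa\eps^2L+O(\eps^2)$.
\end{proof}

Charges of mass zero do not see the term $\one\one^T$. For them, smoothing
replaces each $b_j$ by $b_j-\frac12\kappa\eps^2\ell$ to leading order.

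\begin{lemma}[From matrices to operators]\label{lem:main}
Let the sites and the width tend to zero. Suppose that $V_h\to V$ in $L^2$ and
$K_h\to K$, with $K$ invertible. Columns of $V$ may vanish. Let $v_k$ be the
columns of $V_h$ and put $m_h=1+\max_k\norm{v_k}_\lambda^2$.
\begin{enumerate}
\item[(i)] $R=R_0-VK^{-1}V^*$ equals $(H+\lambda)^{-1}$ for a self-adjoint $H$,
and
\begin{equation}\label{eq:first}
 \bar R_h-R=VK^{-1}(K_h-K)K^{-1}V^*+O\bigl(\norm{K_h-K}^2+\norm{V_h-V}\bigr).
\end{equation}
\item[(ii)] Suppose also that $K$ has as many negative eigenvalues as there are
attractive sites. Then, for small $h$ and some $c>0$,
\[
 \nu_h:=\inf_{u\ne0}\frac{\bar q[u]+\lambda\norm u_2^2}{\norm u_\lambda^2}
 \ge\frac c{m_h}.
\]
If $\norm{v_k}_\lambda\to\infty$ for one $k$ with $(K^{-1})_{kk}\ne0$, and the
other energies are bounded, then
$\nu_h^{-1}\sim|(K^{-1})_{kk}|\,\norm{v_k}_\lambda^2$.
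\item[(iii)] If in addition $|w[u]|\le\eta\norm u_\lambda^2$ with
$\eta m_h\to0$, then $H_{h,\eps}\ge-\lambda$ for small $h$, and
$R_{h,\eps}=\bar R_h+O(\eta m_h)$. Here $w$ may be any Hermitian form with this
bound.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Expanding $K_h^{-1}$ in \eqref{eq:krein} gives \eqref{eq:first}. If $Rf=0$,
then $f=(\Delta^2+\lambda)VK^{-1}V^*f$ is an $L^2$ function supported at the
origin, so $f=0$. Thus $R$ is self-adjoint and injective, and
$H=R^{-1}-\lambda$ is self-adjoint.

(ii) Let $\dagger$ denote adjoints for the energy, so that
$(\Gamma^\dagger u)_j=\E u(x_j+\eps X)$ and $\Gamma^\dagger\Gamma=M$. Write
$B[\mu]=\mu^*B\mu$, and likewise for $Q$. For every $u$ and $\mu$, expanding
the squares gives
\begin{equation}\label{eq:squares}
 \bar q[u]+\lambda\norm u_2^2
 =\norm{u-\Gamma\mu}_\lambda^2+B[\mu+B^{-1}\Gamma^\dagger u]-Q[\mu].
\end{equation}
For small $h$, $Q$ is negative definite on a subspace $Y$ whose dimension is
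the number of attractive sites. It is positive definite on the space $Y_+$ of
charges carried by the repulsive sites, so $\C^N=Y\oplus Y_+$. Choose
$\mu\in Y$ with $\mu+B^{-1}\Gamma^\dagger u\in Y_+$. Then \eqref{eq:squares} is
nonnegative.

The operator $I+\Gamma B^{-1}\Gamma^\dagger$, which represents the form
\eqref{eq:squares} in the energy space, is therefore nonnegative.
Multiplication shows that its inverse is $I-\Gamma Q^{-1}\Gamma^\dagger$. Hence
\[
 \nu_h^{-1}=\norm{I-V_hK_h^{-1}V_h^\dagger}
\]
in the operator norm of the energy space. Both claims follow from
$K_h^{-1}\to K^{-1}$.

(iii) By (ii), $w$ has bound $O(\eta m_h)$ relative to the positive form
\eqref{eq:squares}. Their sum is thus positive, with inverse
$\bar R_h^{1/2}(I+T)^{-1}\bar R_h^{1/2}$, where $\norm T=O(\eta m_h)$. By (i),
$\bar R_h$ is uniformly bounded.
\end{proof}

Identity \eqref{eq:squares} is a variational form of the usual inertia count
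\cite{Hay}, used in \cite[Theorem~5.1]{T}.

Convergence at one real shift implies norm resolvent convergence, by the
resolvent identity. For each point model constructed below, $K_h$ and $V_h$
converge at every $\lambda$ in the cut plane. By \eqref{eq:krein}, each limiting
resolvent formula therefore holds wherever its matrix is invertible. By
\eqref{eq:shift}, this includes all nonreal $\lambda$.

\section{Pair limits and their smoothing laws}\label{sec:pairs}

\subsection{Classification of the limits}
Take the sites $0$ and $he$, with $|e|=1$. Put $d_h=2(g_1-G_1(he))/h^2$,
$D_\lambda=-\partial_eG_\lambda$ and $V_\lambda=(G_\lambda,D_\lambda)$. In the
basis $(1,0)$, $(-1,1)/h$ we have $V_h=V_\lambda+O(h+\eps)$ and
\begin{equation}\label{eq:Kh}
 K_h=\begin{pmatrix}b_1+G^\eps_\lambda(0)&-b_1/h-ht_h/2\\
 -b_1/h-ht_h/2&(b_1+b_2)/h^2+t_h\end{pmatrix},\qquad
 t_h=\frac{2(G^\eps_\lambda(0)-G^\eps_\lambda(he))}{h^2}.
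\end{equation}
For $\eps=0$, \eqref{eq:kernel}, \eqref{eq:shift} and \eqref{eq:moments} give
\begin{equation}\label{eq:t}
 t_h=d_h-\frac{\log\lambda}{16\pi}+O(h)=\frac L{4\pi}+O(1).
\end{equation}
Since $t_h$ is the energy of the second column, $m_h=O(L)$ for all widths.

\begin{theorem}[All two-site limits]\label{thm:pair}
If, for some $a,\theta\in\R$,
\begin{equation}\label{eq:scaling}
 b_1/h\to a,\qquad (b_1+b_2)/h^2+d_h\to\theta,
\end{equation}
then $H_h$ converges in norm resolvent sense to a self-adjoint operator
$H_{a,\theta}$ with resolvent
\[
 R_{a,\theta}=R_0-V_\lambda K_\lambda^{-1}V_{\bar\lambda}^*,\qquad
 K_\lambda=\begin{pmatrix}g_\lambda&-a\\-a&\theta-\frac{\log\lambda}{16\pi}\end{pmatrix}.
\]
Conversely, let $H_h$ have a self-adjoint norm resolvent limit. If its
resolvent correction has rank two, then \eqref{eq:scaling} holds. Otherwise the
limit is $\Delta^2$, or a monopole with resolvent
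$R_0-(\beta+g_\lambda)^{-1}G_\lambda G_{\bar\lambda}^*$, $\beta\in\R$. All these
limits occur.
\end{theorem}
\begin{proof}
Under \eqref{eq:scaling}, $K_h\to K_\lambda$ by \eqref{eq:Kh} and \eqref{eq:t}.
Lemma~\ref{lem:main}(i) applies at large $\lambda$. In the same way,
$b_1=\beta+h^2$, $b_2=h^{-2}$ and the basis $(1,0),(0,h)$ give the monopole,
and $b_1=b_2=h^{-2}$ gives $\Delta^2$.

For the converse fix a nonreal $\lambda$. Since $V_\lambda$ and
$V_{\bar\lambda}$ are injective, \eqref{eq:krein} shows that $Y_h=K_h^{-1}$
converges to a symmetric matrix $Y$. The correction is
$-V_\lambda YV_{\bar\lambda}^*$. If $Y$ is invertible, then $K_h$ converges,
which gives \eqref{eq:scaling}.

Otherwise $\norm{K_h}\to\infty$. If $b_1/h$ is bounded along a sequence, then
along it only the last entry of $K_h$ diverges, and $Y=\diag(1/g_\lambda,0)$. If
$|b_1|/h\to\infty$, then $|(K_h)_{12}|\to\infty$ and $(K_h)_{11}/(K_h)_{12}\to0$.
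Dividing the first row of $K_hY_h=I$ by $(K_h)_{12}$ shows that the second row
of $Y$ vanishes. So $Y=\diag(y,0)$ in both cases. By \eqref{eq:shift},
$\im Y_h=(\im\lambda)Y_h^*V_h^*V_hY_h$, and in the limit
$\im y=-|y|^2\im g_\lambda$. Hence $y=0$ or $1/y-g_\lambda\in\R$. One value of
the resolvent determines the operator.
\end{proof}

We write $H_{\rm pin}$ for the monopole with $\beta=0$. It is the operator of
$\norm{\Delta u}_2^2$ on $\{u\in H^2:u(0)=0\}$, because
$I-g_\lambda^{-1}G_\lambda G_\lambda^\dagger$ is the energy projection onto that
space.

\subsection{A stable family and its widths}
For the rest of this section take
\[
 b_1=ah+h^2,\qquad b_2=-b_1+h^2(\theta-d_h),
\]
and fix $\lambda$ with $\log\lambda>16\pi\theta$. Let
$J=\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$, $\Pi=\diag(0,1)$, and
\[
 \mathcal J=V_\lambda K_\lambda^{-1}JK_\lambda^{-1}V_\lambda^*,\qquad
 \mathcal P=V_\lambda K_\lambda^{-1}\Pi K_\lambda^{-1}V_\lambda^*.
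\]
These operators are linearly independent, since $V_\lambda$ is injective.

\begin{theorem}[Stability, smooth realization and leading error]\label{thm:stable}
Let $a,\theta\in\R$, and let $\eps=0$ or $\eps=h^p$ with $p>1$. Then
$H_{h,\eps}\ge-\lambda$ for small $h$, and $H_{h,\eps}\to H_{a,\theta}$ in norm
resolvent sense. The limiting domain is not contained in $H^2$. For $\eps=0$
the optimal coercivity constant is
$\nu_h\sim-4\pi\det K_\lambda/(g_\lambda L)$. For $\eps=h^p$,
\begin{equation}\label{eq:err}
 \norm{R_{h,\eps}-R_h}\le C\bigl(\eps+\eps^2h^{-2}L\log(1/\eps)\bigr).
\end{equation}
If $\eps=0$ or $p>3/2$, then
$(R_{h,\eps}-R_{a,\theta})/(h\log h)\to\mathcal J/(8\pi)\ne0$.
\end{theorem}
\begin{proof}
For small $h$ the $b_j$ have opposite signs and $\min|b_j|\ge h^2$. The diagonal
entries of $K_\lambda$ have opposite signs, so it has one negative and one
positive eigenvalue. For $\eps=0$, Lemma~\ref{lem:main}(ii) gives the lower
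bound and $\nu_h^{-1}\sim g_\lambda t_h/|\det K_\lambda|$. Moreover
\begin{equation}\label{eq:Kexp}
 K_h=K_\lambda-\frac{hL}{8\pi}J+O(h),
\end{equation}
so \eqref{eq:first} gives the leading error.

The columns of the point model are bounded in $H^1$, so smoothing changes
$V_h$ by $O(\eps)$. By Lemma~\ref{lem:smooth}, the change in $K_h$ and the
product $\eta m_h$ are both $O(\eps^2h^{-2}L\log(1/\eps))$.
Formula \eqref{eq:krein} and Lemma~\ref{lem:main}(iii) give \eqref{eq:err} and
the lower bound. For $p>3/2$ the right side of \eqref{eq:err} is $o(hL)$.
Finally $V_\lambda^*$ is onto, so some element of the limiting domain contains
$D_\lambda\notin H^2$ with nonzero coefficient. Its other terms lie in $H^2$.
\end{proof}

\begin{theorem}[The three width regimes]\label{thm:width}
Let $a\ne0$. In each case below, $H_{h,\eps}\ge-\lambda$ for small $h$.
\begin{enumerate}
\item[(a)] If $\eps/h\to0$, the limit is $H_{a,\theta}$. With
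$\chi_h=(\eps/h)^2\ell$,
\[
 R_{h,\eps}-R_{a,\theta}=-\frac{hL}{8\pi}\mathcal J-\kappa\chi_h\mathcal P+o(hL+\chi_h),
\]
and the norm of this difference is comparable to $hL+\chi_h$.
\item[(b)] If $\eps/h\to r\in(0,\infty)$, the limit is
$H_{a,\theta-C_\rho(r,e)}$, where
\[
 C_\rho(r,e)=(2\pi)^{-2}\int(1-|\widehat\rho(r\xi)|^2)\,|e^{-i\xi\cdot e}-1|^2\,|\xi|^{-4}\,\dd\xi>0 .
\]
\item[(c)] If $\eps=h^p$ with $0<p<1$, the limit is $H_{\rm pin}$.
\end{enumerate}
\end{theorem}
For $\eps=h^p$ with $p>1$ one has $\chi_h=(p-1)h^{2p-2}L$. So the limit survives
exactly for $p>1$, and the leading error exactly for $p>3/2$.
\begin{proof}
Here $|b_j|\asymp h$.

(a) By \eqref{eq:smooth}, smoothing adds $-\kappa\chi_h\Pi+o(\chi_h)+O(h)$ to
\eqref{eq:Kexp}. Also $\eta m_h=O(\eps^2(L+\ell)L/h)=o(\chi_h)$. Apply
Lemma~\ref{lem:main}. Comparability follows from the independence of
$\mathcal J$ and $\mathcal P$.

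(b) After scaling, smoothing lowers $t_h$ by the integral defining $C_\rho$,
with $r$ replaced by $\eps/h$ and $|\xi|^4$ by $|\xi|^4+\lambda h^4$. The
integrand is $O(\min(1,|\xi|^{-4}))$, so this loss tends to $C_\rho(r,e)$. The
constant is positive because $|\widehat\rho|<1$ off the origin. Since
$\eta m_h=O(hL^2)$, Lemma~\ref{lem:main} applies.

(c) The vector $Z$ has a bounded density of compact support. So
\eqref{eq:kernel} gives $\nabla^2G_\lambda^\eps(x)=2c_0\log\eps\,I+O(1)$ for
$|x|\le\eps$. As $G_\lambda^\eps$ is even, $t_h=pL/(4\pi)+O(1)$. Divide the
second basis charge by $\sqrt L$. Then
\[
 K_h\to\diag\bigl(g_\lambda,-(1-p)/(4\pi)\bigr),\qquad V_h\to(G_\lambda,0),
 \qquad m_h=O(1).
\]
It remains to find a bound $\eta\to0$ for $w$. Let $\norm u_\lambda=1$ and
$s(x)=(\Var u(x+\eps X))^{1/2}$. Then $s=O(\eps\sqrt L)$. Standard deviation is
a seminorm, so $|s(he)-s(0)|=O(h\sqrt L)$ by \eqref{eq:trace}. Since
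$b_1^{-1}+b_2^{-1}=O(L)$,
\[
 w[u]=(b_1^{-1}+b_2^{-1})s(0)^2+b_2^{-1}\bigl(s(he)^2-s(0)^2\bigr)
     =O(\eps^2L^2+\eps L).\qedhere
\]
\end{proof}

\section{The Hessian triplet}\label{sec:triplet}
Take the sites $-he,0,he$ with inverse strengths $b_o,b_c,b_o$. For
$\beta,\vartheta\in\R$ set
\[
 b_c=G_1(he)-g_1+\beta h^2,\qquad
 b_o=-2b_c-3g_1+4G_1(he)-G_1(2he)+\tfrac12\vartheta h^4 .
\]
By \eqref{eq:kernel}, $b_c=-c_0h^2L+O(h^2)$ and $b_o=2c_0h^2L+O(h^2)$. So only
the centre is attractive. Put $U_\lambda=(G_\lambda,\partial_e^2G_\lambda)$ and
\[
 A_\lambda=\begin{pmatrix}g_\lambda&-2\beta+\frac{\log\lambda}{16\pi}\\[2pt]
 -2\beta+\frac{\log\lambda}{16\pi}&\vartheta+\frac3{64}(1-\sqrt\lambda)\end{pmatrix},
 \qquad T_h=\frac{\eps^2\ell}{h^4},
\]
with $T_h=0$ for $\eps=0$. Fix $\lambda$ so large that $(A_\lambda)_{22}<0$, and
let $\psi=U_\lambda A_\lambda^{-1}(0,1)^T$.

\begin{theorem}[Hessian limit and sharp smoothing law]\label{thm:triplet}
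Let $\eps=0$ or $\eps/h\to0$. Then $H_{h,\eps}\ge-\lambda$ for small $h$.
\begin{enumerate}
\item[(a)] The point models converge in norm resolvent sense to a self-adjoint
operator $H^E_{\beta,\vartheta}$ with resolvent
$R^E=R_0-U_\lambda A_\lambda^{-1}U_{\bar\lambda}^*$. Its domain is not contained
in $H^1$. Their optimal coercivity constant is
$\nu_h\sim-h^2\det A_\lambda/(8c_0g_\lambda\log2)$.
\item[(b)] $H_{h,\eps}$ has a norm resolvent limit if and only if
$T_h\to\tau\in[0,\infty]$. The limit is $H^E_{\beta,\vartheta-3\kappa\tau}$ for
finite $\tau$, and $H_{\rm pin}$ for $\tau=\infty$.
\item[(c)] If $T_h\to0$, then
\[
 R_{h,\eps}-R^E=-\frac{8\pi}{3L}D_\lambda D_\lambda^*-3\kappa T_h\,\psi\psi^*+o(L^{-1}+T_h).
\]
The norm of this difference is
$\max\{(6\lambda L)^{-1},3\kappa T_h\norm\psi_2^2\}+o(L^{-1}+T_h)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The matrix.} Use the charges
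\[
 \mu^1=(0,1,0),\qquad\mu^2=(1,-2,1)/h^2,\qquad\mu^3=(-1,0,1)/(2h).
\]
By \eqref{eq:taylor} their sources are $(U_\lambda,D_\lambda)+O(h^{1/2})$. Since
$G^\eps_\lambda$ is even, $K_h=A_h\oplus k_h$ with a $2\times2$ block $A_h$. For
$\eps=0$ and $\lambda=1$, the tuning says exactly that
$A_h=A_1+\diag(b_c,0)$, and
\[
 k_h=\frac{b_o+g_1-G_1(2he)}{2h^2}=3c_0L+O(1).
\]
Now change the shift by \eqref{eq:shift} and the width by \eqref{eq:smooth}.
The charges $\mu^2,\mu^3$ have mass zero, $|\mu^2|^2=6/h^4$, and
$h^2T_h=(\eps/h)^2\ell\to0$. Therefore
\begin{equation}\label{eq:Ah}
 A_h=A_\lambda-3\kappa T_h(1+o(1))\,\Pi+O(h^{1/2}+h^2T_h),\qquad k_h=3c_0L+O(1).
\end{equation}
For $\eps=0$ the energies of the first and third sources are $O(1)$ and $O(L)$.
That of the second is
\begin{equation}\label{eq:energy}
 h^{-4}\bigl(6g_\lambda-8G_\lambda(he)+2G_\lambda(2he)\bigr)\sim8c_0h^{-2}\log2 .
\end{equation}

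\emph{The limits.} Suppose that $T_h\to\tau$ along a sequence. Divide $\mu^3$ by
$\sqrt L$. If $\tau=\infty$, also divide $\mu^2$ by $\sqrt{T_h}$. By
\eqref{eq:Ah}, $(K_h,V_h)$ tends to
\[
 \bigl((A_\lambda-3\kappa\tau\Pi)\oplus3c_0,\ (U_\lambda,0)\bigr)
 \quad\text{or}\quad
 \bigl(\diag(g_\lambda,-3\kappa,3c_0),\ (G_\lambda,0,0)\bigr),
\]
according as $\tau$ is finite or infinite. Both matrices are invertible, with
one negative eigenvalue. In both cases $m_h=O(h^{-2}/(1+T_h))$, while for
$\eps>0$ \eqref{eq:eta} gives $\eta=O(h^2T_h(\ell^{-1}+L^{-1}))$. Hence
\begin{equation}\label{eq:etam}
 \eta m_h=o(1)\,\frac{T_h}{1+T_h}.
\end{equation}
Lemma~\ref{lem:main} gives the stated limit and the bound $-\lambda$ along the
sequence.

Every sequence $h\downarrow0$ has a subsequence on which $T_h$ converges in
$[0,\infty]$. So the bound holds for all small $h$. Different values of $\tau$
give different operators, since $U_\lambda$ is injective. This proves (b). In
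(a), the value of $\nu_h$ follows from \eqref{eq:energy} and
Lemma~\ref{lem:main}(ii). The claim about the domain follows as for the pair,
from $\partial_e^2G_\lambda\notin H^1$.

\emph{The error.} Let $T_h\to0$. By \eqref{eq:Ah}, the scalar block contributes
$-(3c_0L)^{-1}D_\lambda D_\lambda^*+o(L^{-1})$ to $\bar R_h-R^E$. Expanding
$A_h^{-1}$ as in \eqref{eq:first}, the other block contributes
$-3\kappa T_h\psi\psi^*+o(T_h)+O(h^{1/2})$. By \eqref{eq:etam},
$R_{h,\eps}-\bar R_h=o(T_h)$. For the norm, note that $D_\lambda$ is odd, $\psi$
is even, and $\norm{D_\lambda}_2^2=1/(16\pi\lambda)$ by Plancherel's theorem.
\end{proof}

\begin{corollary}[Logarithmic thresholds]\label{cor:thresholds}
Let $\eps/h\to0$. The limit $H^E_{\beta,\vartheta}$ survives exactly when
$\eps=o(h^2/\sqrt L)$. The width $sh^2/\sqrt L$ replaces $\vartheta$ by
$\vartheta-3\kappa s^2$. The leading error of the point model survives exactly
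when $\eps=o(h^2/L)$. The width $sh^2/L$ adds $-3\kappa s^2\psi\psi^*/L$ to it.
The width $h^p$ gives $H^E_{\beta,\vartheta}$ for $p>2$ and $H_{\rm pin}$ for
$1<p\le2$.
\end{corollary}
\begin{proof}
With $y=\eps/h^2$ we have $T_h=y^2\ell=y^2L+y^2\log(1/y)$. If $T_h$ or $y^2L$ is
bounded, then $y\to0$, so $T_h-y^2L\to0$. If $LT_h$ or $yL$ is bounded, then
$y=O(1/L)$, so $LT_h-(yL)^2\to0$. For powers, $T_h=(p-1)h^{2p-4}L$. Apply parts
(b) and (c) of the theorem.
\end{proof}

\section{Sign and site-count obstructions}\label{sec:obs}
Let point models $H_h$ converge in norm resolvent sense to a self-adjoint $H$.
No lower bound, fixed geometry or single scale is assumed. Fix a nonreal
$\lambda$ and put $\mathcal T_h=R_h-R_0$ and $\mathcal T=\lim\mathcal T_h$. We
call $H$ a point interaction at the origin if $(\Delta^2+\lambda)\mathcal Tf$ is
supported there for all $f$. This holds whenever the sites tend to $0$.

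A distribution supported at the origin has a polynomial Fourier transform. So
the range of $\mathcal T$ then consists of fields, and their symbols form a
space $\mathcal S$ of polynomials of degree at most two. The \emph{derivative
rank} of $H$ is the dimension of $\mathcal S$ modulo constants. The results
below restrict only the limit. They therefore also apply to smooth families
that are norm resolvent close to the point models.

\begin{theorem}[Attractive sites]\label{thm:signs}
If each $H_h$ has at most $n$ attractive sites, then $\Dom H\cap H^2$ has
codimension at most $n$ in $\Dom H$. For a point interaction at the origin, the
derivative rank is therefore at most $n$. In particular, two dipoles or two
Hessians need two attractive sites, and a correction of rank six needs five.
\end{theorem}
\begin{proof}
Let $F\subset L^2$ have dimension $n+1$. Choose a unit vector $f_h\in F$ such
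that $u_h=R_hf_h$ vanishes at every attractive site. Then
\[
 \norm{\Delta u_h}_2^2\le q_h[u_h]=\re\langle u_h,f_h-\lambda u_h\rangle\le C .
\]
Along a subsequence $f_h\to f\ne0$. The function $(H+\lambda)^{-1}f=\lim u_h$
lies in $H^2$, by weak compactness. Thus every subspace of $\Dom H$ of dimension
$n+1$ meets $H^2$ nontrivially. For the second claim, $R_0f+\mathcal Tf$ lies in
$H^2$ exactly when the symbol of $\mathcal Tf$ is constant.
\end{proof}

The next proof uses the invariance of exponential sums under differentiation,
as in the interpolation theory of de Boor and Ron \cite{dBR}.

\begin{theorem}[Derivative closure]\label{thm:closure}
Let at most $N$ sites tend to $0$. Then the span $\mathcal D$ of $\mathcal S$
and all its derivatives has dimension at most $N$. In particular, two
independent dipoles need three sites, two independent Hessians need five, and
three need six. A symbol with quadratic part $P\ne0$ needs
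$2+\rank\nabla^2P$ sites.
\end{theorem}
\begin{proof}
The function $(|\xi|^4+\lambda)\widehat{\mathcal T_hf}$ lies in
$\mathcal X_h=\operatorname{span}_j\{e^{-ix_j\cdot\xi}\}$ and converges, as a
distribution, to the symbol of $\mathcal Tf$. Differentiation preserves both
$\mathcal X_h$ and this convergence. So every element of $\mathcal D$ is a limit
of elements of $\mathcal X_h$. Linear independence is an open condition, whence
$\dim\mathcal D\le N$.

For the counts, sort $\mathcal D$ by degree. Two independent quadratic forms are
not both multiples of one square, so their first derivatives span all linear
forms. The four counts are thus $2+1$, $2+2+1$, $3+2+1$ and
$1+\rank\nabla^2P+1$.
\end{proof}

\begin{theorem}[Rank six needs seven sites]\label{thm:six}
If the sites tend to $0$ and $\rank\mathcal T=6$, then $H_h$ has at least seven
sites for all small $h$.
\end{theorem}
\begin{proof}
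Otherwise, by rank, there are exactly six sites along a sequence. By
Plancherel's theorem, $\Gamma_\lambda$ and $\Gamma_{\bar\lambda}$ have the same
modulus $S=(\Gamma_\lambda^*\Gamma_\lambda)^{1/2}$. By \eqref{eq:krein}, the
singular values of $SQ^{-1}S$ are the six nonzero singular values of
$\mathcal T_h$, so they stay away from zero. Hence $S^{-1}QS^{-1}$ is bounded:
\begin{equation}\label{eq:Qbound}
 |\mu^*Q\mu'|\le C\norm{\Gamma_\lambda\mu}_2\norm{\Gamma_\lambda\mu'}_2 .
\end{equation}
Split the sites into three pairs. Among three directions in the plane, two make
an angle of at most $\pi/3$. So there are disjoint pairs $\{x,x+v\}$ and
$\{x',x'+v'\}$ with $v\cdot v'\ge|v||v'|/2$. Take $\mu=\delta_{x+v}-\delta_x$ and
$\mu'=\delta_{x'+v'}-\delta_{x'}$. The right side of \eqref{eq:Qbound} is
$O(|v||v'|)$, since $G_\lambda\in H^1$. The supports are disjoint, so $B$ does
not contribute to the left side, and
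\[
 \mu^*Q\mu'=-\int_0^1\!\!\int_0^1v^T\nabla^2G_\lambda(x-x'+tv-sv')\,v'\,\dd s\,\dd t .
\]
This holds even if the segments meet, because $\nabla G_\lambda$ is absolutely
continuous on segments by \eqref{eq:kernel}. If $\delta\to0$ is the diameter of
the cluster, \eqref{eq:kernel} bounds the real part below by
$(c_0\log(1/\delta)-C)|v||v'|$. This contradicts \eqref{eq:Qbound}.
\end{proof}

\section{Stable multipoles at a single scale}\label{sec:multi}

\subsection{Two Hessians from seven sites}
Let $\theta_k=2\pi k/3$ and $\omega_k=(\cos\theta_k,\sin\theta_k)$ for
$k=0,1,2$. We use the centre $0$, the inner sites $h\omega_k$ and the outer
sites $2h\omega_k$, with inverse strengths $b_0$, $b_1$ and $b_2$ respectively.

\begin{theorem}[Both traceless Hessians]\label{thm:seven}
For every $\varpi\in\R$ there are $b_0,b_2>0>b_1$, all of order $h^2$, with the
following property. If $\eps=0$ or $\eps=o(h^2/\sqrt L)$, the operators
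$H_{h,\eps}$ have a common lower bound for small $h$. They converge in norm
resolvent sense to the self-adjoint operator with resolvent
\[
 R_0-a_\varpi(\lambda)^{-1}W_\lambda W_{\bar\lambda}^*,\qquad
 W_\lambda=\bigl((\partial_1^2-\partial_2^2)G_\lambda,\,2\partial_1\partial_2G_\lambda\bigr),
 \quad a_\varpi(\lambda)=\varpi+\frac{1-\sqrt\lambda}{16}.
\]
The same limit is obtained with any larger number of sites, three of them
attractive.
\end{theorem}
\begin{proof}
We first take $\eps=0$ and $\lambda=1$. Let $f(s)$ be the value of $G_1$ at
distance $h\sqrt s$. Put $\phi(s)=s\log s$ and $\sigma=c_0h^2/2$. By
\eqref{eq:kernel},
\begin{equation}\label{eq:f}
 f(s)=g_1-r_hs+\sigma\phi(s)+O(h^4),\qquad r_h=c_0h^2L+O(h^2).
\end{equation}
The first two terms contribute nothing to $M$ on charges with zero mass and zero
dipole moment. This cancellation is familiar from thin-plate splines \cite{Du}.

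Write a charge as $(z;\mathbf x,\mathbf y)$, listing the centre, the inner sites
and the outer sites. The vectors $\zeta^1=\sqrt{2/3}\,(\cos2\theta_k)_k$ and
$\zeta^2=\sqrt{2/3}\,(\sin2\theta_k)_k$ are orthonormal and orthogonal to
$\one$. Each $3\times3$ block of $Q$ is a combination of $I$ and $\one\one^T$,
and the row of the centre is constant on each triangle. So $Q$ splits into three
sectors: the charges $(0;x\zeta^i,y\zeta^i)$ for $i=1,2$, and the charges
$(z;x\one,y\one)$.

\emph{The Hessian sectors.} On each of the first two sectors, $Q$ has the matrix
\[
 \begin{pmatrix}b_1+f(0)-f(3)&d\\d&b_2+f(0)-f(12)\end{pmatrix},\qquad d=f(1)-f(7).
\]
We make it send $(-2,1)^T$ to $(0,\frac38\varpi h^4)^T$ by choosing
\[
 b_1=f(3)-f(0)+\tfrac12d,\qquad b_2=f(12)-f(0)+2d+\tfrac38\varpi h^4 .
\]
The terms in $r_h$ cancel, so
\[
 b_1/\sigma\to\beta_1=3\log3-\tfrac72\log7<0,\qquad
 b_2/\sigma\to\beta_2=12\log12-14\log7>0;
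\]
the last sign holds because $12^6>7^7$. In these sectors take the charges
\[
 \sqrt{8/3}\;h^{-2}(0;-2\zeta^i,\zeta^i),\qquad (h\sqrt L)^{-1}(0;\zeta^i,0).
\]
Their matrix is $\diag(\varpi,d/(2h^2L))\to\diag(\varpi,3c_0)$. By
\eqref{eq:taylor}, the source of the second charge tends to $0$. The source of
the first tends to $\sqrt{8/3}\sum_k\zeta^i_k\partial_{\omega_k}^2G_\lambda$.
This is the $i$th column of $W_\lambda$, because
\[
 2\partial_{\omega_k}^2=\Delta+\cos2\theta_k\,(\partial_1^2-\partial_2^2)
 +\sin2\theta_k\,(2\partial_1\partial_2).
\]

\emph{The symmetric sector.} The charges
$\mu(x,y)=(-3(x+y);x\one,y\one)$ have zero mass and zero dipole moment. Writing
$b_0=\sigma\gamma_h/3$, we have
\begin{equation}\label{eq:sym}
 \frac{Q[\mu(x,y)]}{3\sigma}=p_{11}x^2+2p_{12}xy+p_{22}y^2+\gamma_h(x+y)^2,
\end{equation}
where the $p_{ij}=p_{ij}(h)$ do not depend on $b_0$. By \eqref{eq:f}, the sum of
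the first three terms tends to
\[
 (\beta_1+2\phi(3))x^2+4\phi(7)xy+(\beta_2+2\phi(12))y^2-6\phi(4)y(x+y).
\]
Thus
\begin{align*}
 p_{11}&\to9\log3-\tfrac72\log7\in(3,3.1),\\
 p_{12}&\to14\log7-24\log2\in(10.6,10.7),\\
 p_{22}&\to24\log2+36\log3-14\log7\in(28.9,29).
\end{align*}
We make the form \eqref{eq:sym} degenerate, with kernel vector $(x_h,1)$, by
choosing
\[
 \gamma_h=\frac{p_{12}^2-p_{11}p_{22}}{p_{11}-2p_{12}+p_{22}},\qquad
 x_h=-\frac{p_{12}+\gamma_h}{p_{11}+\gamma_h}.
\]
The three intervals show that $\gamma_h\to\gamma>0$, so the centre is
repulsive. They also show that $x_h\to x_*$ with $|x_*|<10.7/3<4$. In this
sector take the charges
\[
 h^{-1}\mu(1,0),\qquad L^{-1/2}(1;0,0),\qquad h^{-2}L^{-1/2}\mu(x_h,1).
\]
Their sources tend to $0$, by \eqref{eq:taylor}. By \eqref{eq:f}, the
$Q$-pairing of $(1;0,0)$ with $\mu(x,y)$ is $-3r_h(x+4y)+O(h^2)$. So the matrix
of these three charges tends to
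\[
 \alpha\oplus\begin{pmatrix}0&-t\\-t&0\end{pmatrix},\qquad
 \alpha=\tfrac32c_0\lim(p_{11}+\gamma_h)>0,\quad t=3c_0(x_*+4)>0 .
\]

\emph{Conclusion.} List the two Hessian charges first. For every $\lambda$ we
have $V_h\to(W_\lambda,0)$. By \eqref{eq:shift} and \eqref{eq:moments},
\[
 K_h(\lambda)\to a_\varpi(\lambda)I_2\oplus3c_0I_2\oplus\alpha\oplus
 \begin{pmatrix}0&-t\\-t&0\end{pmatrix}.
\]
Fix $\lambda>0$ with $a_\varpi(\lambda)<0$. The limit is invertible with three
negative eigenvalues, and three sites are attractive. The cancellation noted
after \eqref{eq:f} holds at this shift too, and gives $m_h=O(h^{-2})$. By
Lemma~\ref{lem:smooth}, both $\eta m_h$ and the change of $K_h$ under smoothing
are $O(\eps^2h^{-4}\log(1/\eps))$. This tends to zero for
$\eps=o(h^2/\sqrt L)$, and Lemma~\ref{lem:main} proves the claim for seven
sites.

Any fixed number of further sites, each with inverse strength $h^{-3}$, may be
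absorbed into $w$. By \eqref{eq:trace} they add only $O(h)$ to $\eta m_h$.
\end{proof}

\subsection{Two dipoles from three sites}
The geometry and the tuning here are those of \cite[Theorem~6.6]{T}.

\begin{theorem}[Every real dipole block]\label{thm:dipoles}
Let $S$ be a real symmetric $2\times2$ matrix and
$\mathbf D_\lambda=(-\partial_1G_\lambda,-\partial_2G_\lambda)$. There are
models with three sites, two of them attractive, with the following property.
For $\eps=0$ or $\eps=h^p$, $p>1$, they have a common lower bound for small $h$
and converge in norm resolvent sense to the operator with resolvent
\[
 R_0-g_\lambda^{-1}G_\lambda G_{\bar\lambda}^*
 -\mathbf D_\lambda\Bigl(S-\frac{\log\lambda}{16\pi}I\Bigr)^{-1}\mathbf D_{\bar\lambda}^* .
\]
All functions in its domain vanish at $0$. Both counts are minimal.
\end{theorem}
\begin{proof}
Take the sites $0$, $(h,0)$, $(h/2,h/4)$. The charges $(-1,1,0)$ and $(-2,-2,4)$
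have mass zero and dipole moments $(h,0)$ and $(0,h)$. Let them be the columns
of a matrix $\mathsf C$. With $M$ taken at $\lambda=1$ and $\eps=0$, put
$Y=h^2S-\mathsf C^TM\mathsf C$. By \eqref{eq:kernel}, $Y=-2c_0h^2LI+O(h^2)$. The
equation $\mathsf C^TB\mathsf C=Y$ has the solution
\[
 (b_1,b_2,b_3)=\Bigl(\frac{Y_{11}}2+\frac{Y_{12}}4,\ \frac{Y_{11}}2-\frac{Y_{12}}4,\
 \frac{Y_{22}-4Y_{11}}{16}\Bigr)\sim c_0h^2L\,\bigl(-1,-1,\tfrac38\bigr).
\]
Use the basis formed by $(1,0,0)$ and the columns of $\mathsf C/h$. Then
$K_h(1)=g_1\oplus S+O(hL)$ and $V_h\to(G_\lambda,\mathbf D_\lambda)$. Hence
$K_h(\lambda)\to g_\lambda\oplus(S-\frac{\log\lambda}{16\pi}I)$. For large
$\lambda$ this matrix is invertible with two negative eigenvalues. Since
$m_h=O(L)$, both $\eta m_h$ and the change of $K_h$ under smoothing are
$O(\eps^2h^{-2}\log(1/\eps))=o(1)$. So Lemma~\ref{lem:main} applies.

The value at the origin vanishes because $\nabla G_\lambda(0)=0$ and
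$G_{\bar\lambda}^*f=(R_0f)(0)$. Minimality follows from
Theorems~\ref{thm:signs} and \ref{thm:closure}.
\end{proof}

\end{document}
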